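\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\graph}{{\sf G}}
\newcommand{\wgraph}{{\sf W}}
\newcommand{\hgraph}{{\sf H}}
\newcommand{\Bh}{B_{\rm hub}}
\newcommand{\Bl}{B_{\rm link}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Optimal attacks on robust preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The vulnerability of scale-free networks is usually tested against a prescribed attack, such as the removal of the oldest vertices. We determine what the \emph{best} attack achieves. An adversary who sees the whole network pays $1$ for deleting an edge and $k^\alpha$ for deleting a vertex of degree~$k$. The aim is that no giant component survives when the remaining vertices are retained independently with probability~$p$. For preferential attachment networks with power law exponent $\tau\in(2,3)$ we find the minimal cost as $p\downarrow0$ and show that there is a phase transition at $\alpha=3-\tau$: (1) below this value no attack is asymptotically cheaper than removing the vertices of highest degree; (2) above it this attack is too expensive by a power of~$p$, and every optimal attack spends almost all of its budget on edges. We obtain the leading constant in both phases. (3) For $\tau=3$, which includes the Barab\'asi-Albert model, the minimal cost is $\exp(-(I+o(1))/p)$ with an explicit constant $I$ that does not depend on~$\alpha$. Corresponding results hold for the Chung-Lu model. The bounds over all attacks come from a quadratic form that certifies a giant component and is stable under adversarial deletions.
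\end{abstract}

\noindent
{\bf Key words:} Scale-free network, preferential attachment, Barab\'asi-Albert model, percolation, targeted attack, network dismantling, robustness, non-backtracking operator.\\[2mm]
{\bf Mathematics Subject Classification (2020):} Primary 05C80; Secondary 60K35, 60J85, 90B15

\section{Introduction}

\subsection{Motivation}

Since the experiments of Albert, Jeong and Barab\'asi~\cite{AJB00}, the hubs of a scale-free network have been regarded as its weak spot. They make it tolerant of random failures, and an attacker who removes a few of them takes this tolerance away. Two claims are involved here. The first is that removing hubs does great damage, and the second is that an attacker should aim at the hubs.
\smallskip

The first claim is well understood. Cohen et al.~\cite{CEAH01} gave a heuristic analysis, and Bollob\'as and Riordan~\cite{BR03} studied the removal of the oldest vertices from the Barab\'asi-Albert model. Eckhoff and M\"orters~\cite{EM14}, whose work is our starting point, showed that a robust preferential attachment network acquires a positive percolation threshold once an arbitrarily small proportion $\eps$ of its oldest vertices is removed. They determined how this threshold scales with~$\eps$, and found different exponents for preferential attachment and for rank one models. Removal by degree and by other centrality measures in the configuration model is treated in~\cite{Jan09,HP24}. In all these papers the attack is fixed in advance.
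\smallskip

The second claim concerns all attacks at once. Rigorous work on it deals mainly with the complete destruction of the giant component, without random failures. For that problem Bollob\'as and Riordan~\cite{BR04} determine up to a constant factor how many vertices of the Barab\'asi-Albert model survive an optimal attack. Janson and Thomason~\cite{JT08} and Balashov et al.~\cite{BCHKH19} treat other random graphs, and the latter show that attacks by degree are not optimal. Adversaries acting while the network grows appear in~\cite{FFV07,GS26}. The science literature on optimal attacks is large, see~\cite{MM15,BDSZ16,CCKRS26}, and it suggests that the best targets need not be hubs, in particular if the price of a vertex grows with its degree~\cite{RGHA19}. We know of no earlier result that identifies the cost of the best way to take away the robustness of a network.
\smallskip

The present paper determines this cost in the regime of small budgets considered in~\cite{EM14}. Whether the hubs are the right target turns out to depend on their price, with a sharp transition. If all vertices have the same price, the attack by degree is asymptotically optimal, and it beats the attack by age by an explicit constant factor. If the attacker pays per edge, there is a far better attack, which halves the critical exponent.

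\subsection{Mathematical framework}\label{ss-frame}

We consider two preferential attachment networks $(\graph_n\colon n\in\N)$. In both, $\graph_n$ has vertex set $\{1,\ldots,n\}$. Edges are oriented from the younger to the older vertex, but orientations play no role for connectivity.
\begin{itemize}
\item \emph{Variable outdegree}, the model of~\cite{DM09,DM13,EM14}. Let $\gamma\in[\frac12,1)$ and $\beta>0$. Vertex $n+1$ connects independently to each older vertex with probability $(\gamma k+\beta)/n\wedge1$, where $k$ is the current indegree of that vertex. We put $\vartheta=1$.
\item \emph{Fixed outdegree}, the sequential model of~\cite{BBCS14,Hof24}. Let $m\ge2$ be an integer and $\delta\in(-m,0]$. We start from two vertices joined by $m$ edges. Each new vertex sends out $m$ edges, one after the other, choosing older vertices with probability proportional to their current degree plus~$\delta$. We put $\gamma=m/(2m+\delta)$, $\beta=\gamma(m+\delta)$ and $\vartheta=1-1/m$. The case $\delta=0$ is the Barab\'asi-Albert model.
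\end{itemize}
Both networks are robust and have power law exponent $\tau=1+1/\gamma\in(2,3]$.
\smallskip

Fix a \emph{cost exponent} $\alpha\in[0,1]$. An \emph{attack} on $\graph_n$ deletes a set $\mathcal V$ of vertices and a set $\mathcal E$ of edges. Its cost is
\[
\sum_{v\in\mathcal V}(\deg(v)\vee1)^\alpha+|\mathcal E|,
\]
with degrees taken in $\graph_n$, and we call the first term the \emph{vertex cost}. For $\alpha=0$ an attacker loses nothing by deleting only vertices, so this is the classical vertex attack. For $\alpha=1$ nothing is lost by deleting only edges.
\smallskip

After the attack every remaining vertex is retained independently with probability~$p$. A \emph{strategy} is a sequence of attacks, one for each~$n$. It may depend on $p$, on the entire graph and on extra randomness, but not on the outcome of the percolation. It has \emph{cost at most $b$} if the attack on $\graph_n$ costs at most $bn$ with high probability, that is, with probability tending to one. It \emph{succeeds} if the largest component after percolation has size $o(n)$ in probability. It \emph{fails} if, for some $\zeta>0$, this size is at least $\zeta n$ with high probability. Let
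\begin{align*}
b^+(p)&=\inf\{b\colon\text{some strategy of cost at most $b$ succeeds}\},\\
b^-(p)&=\sup\{b\colon\text{every strategy of cost at most $b$ fails}\},
\end{align*}
so that $b^-(p)\le b^+(p)$. A statement about the \emph{minimal cost} $b(p)$ is meant to hold for both. The \emph{degree attack} with threshold $D$ deletes all vertices of degree larger than~$D$. We write $b_{\rm deg}(p)$ for the infimum of the costs of successful degree attacks.

\subsection{Statement of the main results}\label{ss-results}

Suppose first that $\tau<3$. Let $V$ be gamma distributed with shape $\beta/\gamma$ and scale~$\gamma$. The model enters the results through the four constants
\begin{equation}\label{eq:const}
\ell=2,\qquad K=\frac{\vartheta}{2\gamma-1},\qquad d=\frac1\gamma,\qquad c=(\tau-1)\,\E V^{\tau-1}.
\end{equation}
Define $H=H(p)$ and $L=L(p)$ by
\begin{equation}\label{eq:HL}
\frac{Kc}{3-\tau}\,H^{3-\tau}=p^{-\ell}=\frac{2Kc}{3-\tau}\,L^{(3-\tau)/2}.
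\end{equation}
We write $\sim$ if the ratio of two quantities tends to one, and $\asymp$ if it stays between positive constants.

\begin{theorem}{\bf (Cheap hubs are the best target)}\label{thm:hub}
Let $\tau\in(2,3)$. For every $\alpha\in[0,1]$, as $p\downarrow0$,
\[
b_{\rm deg}(p)\sim\Bh(p):=\frac{d^\alpha c}{\tau-1-\alpha}\,H^{\alpha+1-\tau}\asymp p^{\frac{\ell(\tau-1-\alpha)}{3-\tau}}.
\]
If $\alpha<3-\tau$, then $b(p)\sim\Bh(p)$. If $\alpha=3-\tau$, then $b(p)\asymp\Bh(p)$.
\end{theorem}

Take $\alpha=0$ in the model with variable outdegree. By Theorem~\ref{thm:hub}, the largest percolation threshold that can be forced by deleting $\eps n$ vertices is asymptotic to
\[
\frac{2\gamma-1}{(\E V^{1/\gamma})^{\gamma}}\,\eps^{\gamma-1/2}\qquad\text{as }\eps\downarrow0.
\]
For the deletion of the oldest vertices, Eckhoff and M\"orters~\cite{EM14} obtain the same expression with denominator $\sqrt{\beta(\beta+\gamma)}=(\E V^2)^{1/2}$. Their exponent is therefore the true one for vertex attacks, while their constant can be improved by the factor $\|V\|_2/\|V\|_{1/\gamma}>1$ and no further. The picture changes when hubs become more expensive.

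\begin{theorem}{\bf (Expensive hubs are the wrong target)}\label{thm:link}
Let $\tau\in(2,3)$ and $3-\tau<\alpha\le1$, and put
\[
\chi=\min\Big\{\frac{\alpha+\tau-3}{\tau-1-\alpha},\,\frac{3-\tau}{\tau-1}\Big\}.
\]
Then, as $p\downarrow0$,
\[
b(p)\sim\Bl(p):=\frac{\chi Kc^2}{2(\tau-2)}\,L^{2-\tau}\log L\asymp p^{\frac{2\ell(\tau-2)}{3-\tau}}\log(1/p).
\]
\end{theorem}

Here $b(p)/b_{\rm deg}(p)$ vanishes like a power of~$p$. For $\alpha=1$, the best attack on $\eps n$ edges and the degree attack of the same cost produce percolation thresholds of order
\[
\Big(\frac{\eps}{\log(1/\eps)}\Big)^{\frac{3-\tau}{2\ell(\tau-2)}}\qquad\text{and}\qquad\eps^{\frac{3-\tau}{\ell(\tau-2)}},
\]
respectively. The exponent in Theorem~\ref{thm:link} does not depend on~$\alpha$. The constant stops depending on $\alpha$ at a second threshold, $\alpha=(\tau-1)(3-\tau)$.
\smallskip

The attack behind Theorem~\ref{thm:link} leaves in place hubs whose degree is larger, by a power of $1/p$, than any degree the degree attack can tolerate. It cuts the paths of length two between pairs of hubs whose degrees have a large product. The transition between the two kinds of attack is visible in every optimal strategy.

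\begin{corollary}{\bf (Shape of optimal attacks)}\label{cor:shape}
Let $\tau\in(2,3)$, $\alpha\ne3-\tau$ and $\eta>0$. There is $\eta'>0$ such that, for all small~$p$, a strategy of cost at most $(1+\eta')b^+(p)$ fails if it spends, with high probability, at least $\eta b^+(p)n$ on edges in the case $\alpha<3-\tau$, or on vertices in the case $\alpha>3-\tau$.
\end{corollary}

At $\tau=3$ the minimal cost is exponentially small in $1/p$, and its rate is the same for all cost exponents.

\begin{theorem}{\bf (The boundary case)}\label{thm:three}
Let $\tau=3$ and $\alpha\in[0,1]$. Then
\[
\lim_{p\downarrow0}\,p\log\frac1{b(p)}=I:=\int_0^\infty\frac{dy}{\vartheta+2y\,\E V+y^2\,\E V^2}.
\]
\end{theorem}

For variable outdegree $I=\sqrt{2/\beta}\,\arctan(1/\sqrt{2\beta})$. For the Barab\'asi-Albert model $I=\log\frac{m+1}{m-1}$, a constant that is familiar from~\cite{BR03,Rio05}.
\smallskip

All these results are asymptotic as $p\downarrow0$. We do not determine the minimal cost for fixed~$p$, nor the leading constant at $\alpha=3-\tau$.

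\subsection{Optimal attacks on other network models}

In~\cite{EM14} preferential attachment is compared with two inhomogeneous random graphs in the sense of~\cite{BJR07}. In these, vertices $i$ and $j$ are joined independently with probability $\frac1n\kappa(\frac in,\frac jn)\wedge1$. The \emph{Chung-Lu model} has $\kappa(x,y)=(xy)^{-\gamma}$, and the other model has $\kappa(x,y)=(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$. The two agree for $\gamma=\frac12$.

\begin{theorem}\label{thm:other}
All results of Section~\ref{ss-results} hold for these two models with $V\equiv1$ and $\vartheta=1$, except that for the Chung-Lu model with $\tau<3$ the constants~\eqref{eq:const} are replaced by
\[
\ell=1,\qquad K=1,\qquad d=\frac1{1-\gamma},\qquad c=\tau-1.
\]
\end{theorem}

The two universality classes of~\cite{EM14} are thus properties of the networks and not of the attack chosen there. They persist under optimal attacks in both phases, and the transition is located at $\alpha=3-\tau$ in both classes.

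\subsection{Main ideas of the proofs}

Each vertex has a weight $w$, and a hub has degree close to~$dw$. Weights have density about $cw^{-\tau}$. Two hubs of weights $w,w'$ are joined by a \emph{link}, which is a path of length~$\ell$, at rate $Kww'/n$. For small $p$ the percolation threshold is governed by the norm of the kernel $Kww'$, restricted to the links that survive the attack.
\smallskip

This norm can be reduced to $p^{-\ell}$ in two ways. One can delete all hubs with $w>H$, at a cost of order $H^{\alpha+1-\tau}$. Alternatively one can cut all links with $ww'>L$. The kernel is then scale invariant with eigenfunction $w^{(\tau-1)/2}$, and every logarithmic scale of $w$ contributes a cost of order $L^{2-\tau}\asymp H^{4-2\tau}$. Comparing the two costs explains the threshold $\alpha=3-\tau$. Ranking edges by the product of the degrees at their ends is an idea from the science literature~\cite{HKYH02,MAHI09}. It is not sufficient here, as longer paths between very large hubs must also be cut. Doing this for paths of all lengths removes the need to pay for the most unbalanced scales, which is how $\chi$ arises.
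\smallskip

For the converse we cannot use branching processes, since the attacked network is an arbitrary subgraph. We use instead a variant of the quadratic form known as the Bethe Hessian~\cite{SKZ14}, together with the link between percolation and non-backtracking walks~\cite{KNZ14}. If this form has a value of order $n$ on a bounded test function, then percolation is locally supercritical. The sparseness of small sets, used as in~\cite{JT08}, then forces a giant component. As test function we take the eigenfunction belonging to the conjectured optimal attack. After truncating the contribution of each link, no deletion reduces the form by more than a fixed multiple of its price.

\subsection{Overview}

Section~\ref{s-weighted} replaces all models by networks with independent weights. The attacks are constructed in Section~\ref{s-attack}, and the matching bounds over all attacks are proved in Section~\ref{s-resil}. Section~\ref{s-three} treats $\tau=3$. The models of Theorem~\ref{thm:other} are covered along the way.
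\smallskip

We always let $n\to\infty$ first. The \emph{density} of a family of vertices, edges or paths is the limit in probability of its size divided by~$n$. The symbols $o(1)$, $O(\cdot)$ and $\asymp$ refer to the subsequent limit $p\downarrow0$, whereas $o(n)$ refers to fixed~$p$.

\section{Approximation by a weighted network}\label{s-weighted}

\subsection{The coupling}

Give vertex $i$ the \emph{position} $x=i/n$ and an independent copy of~$V$. Its \emph{type} is $s=(x,V)$, and $\mu$ denotes the law of a type with $x$ uniform on $(0,1)$. Put
\[
w=Vx^{-\gamma},\qquad\varphi=x^{\gamma-1},
\]
and call $w$ the \emph{weight}. In the \emph{weighted network} $\wgraph_n$ every vertex other than the first has an independent outdegree $N$ with mean $\E V/(1-\gamma)$. This outdegree equals $m$ in the model with fixed outdegree and is Poisson otherwise, so that $\E[N(N-1)]=\vartheta(\E N)^2$. The edges choose their targets independently among the older vertices, with probability proportional to the weight. We put $\kappa(s,s')=w\varphi'$ if $x<x'$ and extend $\kappa$ symmetrically.

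For the Chung-Lu model with $\tau<3$, that is, in the case $\ell=1$, we instead put $\kappa(s,s')=ww'$. In this case $\wgraph_n$ has an independent Poisson number of edges with mean $\kappa/n$ between any two vertices.

\begin{lemma}\label{lem:coup}
There is a coupling under which $\graph_n$ and $\wgraph_n$ differ in $o(n)$ edges, in probability.
\end{lemma}

\begin{proof}
In every model the density of edges meeting the first $\eps n$ vertices tends to zero with~$\eps$. We therefore fix $\eps$ and consider only the later vertices. By the law of large numbers, the vertices older than position $x\ge\eps$ have total weight asymptotic to $n\,\E N/\varphi$, uniformly in~$x$. For Poisson outdegree, $\wgraph_n$ thus has conditionally independent Poisson edges with means asymptotic to $\kappa/n$. This settles the inhomogeneous random graphs.

For variable outdegree, the indegrees of different vertices evolve independently. At step $j\ge\eps n$ the indegree jumps from $k$ to $k+1$ with probability $(\gamma k+\beta)/j$. This agrees, up to an error of order $(k+1)^2/n^2$, with the transition of the pure birth process with rates $\gamma k+\beta$ over a time interval of length $\log\frac{j+1}j$. The birth process has bounded moments up to time $\log(1/\eps)$, so the two evolutions can be coupled with a vanishing expected discrepancy. The birth process is a Poisson process with random intensity $Ve^{\gamma t}$. Indeed, given $k$ points of the latter up to time~$t$, the variable $V$ is gamma with shape $k+\beta/\gamma$ and scale $\gamma e^{-\gamma t}$, so the conditional intensity is $\gamma k+\beta$. Substituting $x'=xe^t$ gives the intensity $Vx^{-\gamma}x'^{\gamma-1}dx'$, as required.

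For fixed outdegree we use the P\'olya urn representation, see~\cite{BBCS14} and~\cite[Chapter~5]{Hof24}. Let $\psi_1=1$ and let $\psi_i$, $i\ge2$, be independent beta variables with parameters $m+\delta$ and $(2i-3)m+(i-1)\delta$. Given these, the edges choose their targets independently among the older vertices $i$, with probability proportional to $\psi_i\prod_{j=i+1}^n(1-\psi_j)$. We can couple $mi\psi_i$ with independent copies $V_i$ of $V$ so that the difference tends to zero in $L^1$. Since $\psi_j$ has mean $(1-\gamma)/j+O(j^{-2})$ and second moment $O(j^{-2})$, the product is asymptotic to $(i/n)^{1-\gamma}$ in probability, uniformly in $i\ge\eps n$. The target probabilities are therefore asymptotically proportional to $V_i(i/n)^{-\gamma}$, and the claim follows.
\end{proof}

As $\alpha\le1$, changing $o(n)$ edges changes the cost of any attack by $o(n)$. An attack on one of the two graphs can be copied to the other, deleting in addition the edges in which they differ. It therefore suffices to prove our results for $\wgraph_n$, and attacks may use the types. The degree attacks on the two graphs differ in $o(n)$ vertices, which affects none of the arguments below.

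\subsection{Counting paths}

The network $\wgraph_n$ converges locally in probability, with its types, to a multitype branching process, see~\cite{BJR07,DM13,BBCS14,Hof24}. For $\ell=1$ a vertex of type $s$ has a Poisson process of children with intensity $\kappa(s,\cdot)\,d\mu$, and we let $M(s)=dw$ be their mean number. Otherwise this describes the younger children, whose mean number is $M(s)=dw(1-x^\gamma)$. There are also $N$ older children with independent types of law proportional to $\kappa(s,\cdot)\,d\mu$ on the older types. If the parent is older, $N$ is size-biased and reduced by one. The number of edges per vertex converges as well, so densities of locally defined sets of vertices or edges can be computed in this tree.

From a root of type $s_0$, the paths with types $s_1,\ldots,s_k$ have intensity
\begin{equation}\label{eq:paths}
\vartheta^{\,r}\prod_{i=1}^k\kappa(s_{i-1},s_i)\,\mu(ds_i),
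\end{equation}
where $r$ counts the interior vertices that are younger than both their neighbours on the path. Under $\mu$ the weight has density
\begin{equation}\label{eq:density}
(\tau-1)\,\E\big[V^{\tau-1};V\le w\big]\,w^{-\tau}\le cw^{-\tau},
\end{equation}
and the two sides are asymptotically equal as $w\to\infty$.

\begin{lemma}\label{lem:nogiant}
Suppose that every path surviving an attack is \emph{admissible}, where admissibility depends only on the types and degrees along the path. Let $Z_k(s)$ be the expected number of admissible paths of length $k$ in the tree from a root of type~$s$. If $\sum_kp^kZ_k(s)<\infty$ for almost every~$s$, then the attack succeeds.
\end{lemma}

\begin{proof}
The density of vertices from which a retained admissible path of length $k$ starts is at most $\int(1\wedge p^kZ_k)\,d\mu$, which tends to zero as $k\to\infty$. The component of any other vertex lies in its ball of radius~$k$, and the size of this ball is tight.
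\end{proof}

\section{Construction of attacks}\label{s-attack}

Throughout this section and the next, $\tau<3$. Note that $\vartheta\int\varphi^2\,d\mu=K$ if $\ell=2$.

\subsection{Removing hubs}

\begin{proposition}\label{pro:degree}
As $D\to\infty$, the cost of the degree attack with threshold $D$ is asymptotic to $d^\alpha c\,(D/d)^{\alpha+1-\tau}/(\tau-1-\alpha)$. For $\eta\in(0,1)$ and small~$p$, the attack with $D=(1-\eta)dH$ succeeds.
\end{proposition}

\begin{proof}
The degree of the root is Poisson with mean $M(s)$, plus the light-tailed variable $N$ if $\ell=2$. We have $M(s)\le dw$. Given a large weight, the position is small with probability close to one, and then $M(s)$ is close to~$dw$. The probability that the degree exceeds $k$ is hence asymptotic to $\mu(w>k/d)$, and~\eqref{eq:density} gives the cost.

Let $P(s)$ be the probability that a Poisson variable with mean $M(s)$ is at most~$D$. The Poisson children off a given path are independent of it. Requiring degrees at most $D$ therefore multiplies~\eqref{eq:paths} by at most $\prod_iP(s_i)$. Put $J=\int w^2P\,d\mu$. For fixed $\eps>0$, the types with $x\ge\eps$ contribute $O(1)$ to~$J$, and for the others $M(s)\ge(1-\eps^\gamma)dw$. Poisson tail bounds and~\eqref{eq:density} give
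\[
J\le(1+o(1))\,\frac{c}{3-\tau}\,(D/d)^{3-\tau},
\]
and hence $p^\ell KJ\le(1-\eta)^{3-\tau}+o(1)$. For $\ell=1$ the path counts grow at rate at most~$J$, and Lemma~\ref{lem:nogiant} applies.

For $\ell=2$, fix the orientations of the edges along the path and then integrate over all types, ignoring the order of the positions. An interior vertex with two incoming edges contributes~$J$, one with two outgoing edges contributes at most~$K$, and any other contributes $R=\int w\varphi P\,d\mu$. The growth rate is at most the largest eigenvalue $R+\sqrt{KJ}$ of the resulting $2\times2$ transfer matrix. Splitting at $x=\eps$ and using the Cauchy-Schwarz inequality shows that $R=o(H^{(3-\tau)/2})=o(1/p)$. Thus $p(R+\sqrt{KJ})<1$ for small~$p$.
\end{proof}

\subsection{Cutting links}

\begin{proposition}\label{pro:cut}
If $\alpha>3-\tau$, then $b^+(p)\le(1+o(1))\Bl(p)$.
\end{proposition}

\begin{proof}
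Fix $\eta\in(0,1)$, put $L'=(1-\eta)L$ and choose $\eta_1>0$ with $(1-\eta)^{(3-\tau)/2}<1-\eta_1$. For a large constant $A$ let
\[
w_-=A^{-1}L^{\frac{\tau-2}{\tau-1}},\qquad w_+=L^{\frac{\tau-2}{\tau-1-\alpha}}\le L.
\]
A vertex is \emph{light} if $w\le w_-$ and \emph{heavy} if $w_-<w\le w_+$. The attack begins by deleting all vertices with $w>w_+$ and, if $\ell=2$, all outgoing edges of heavy vertices. This costs
\[
O(w_+^{\alpha+1-\tau})+O(w_-^{1-\tau})=O(L^{2-\tau}).
\]

A \emph{passage of order $j\ge0$} is a remaining path with $\ell+j$ edges, heavy endpoints and light interior. For $\ell=2$ no edge between heavy vertices is left, so in both cases every path between heavy vertices is a concatenation of passages. Let $T$ be the integral operator with kernel $\kappa$ on the light types, acting on $L^2(\mu)$. By~\eqref{eq:density} we have $\int_{w\le w_-}w^2\,d\mu=O(w_-^{3-\tau})$. For $\ell=1$ this integral is the norm of~$T$. For $\ell=2$ we use $\kappa\le w\varphi'+\varphi w'$. In both cases there is a constant $C$ with $\|T\|/\vartheta\le\rho:=Cw_-^{(3-\tau)/\ell}$.

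By~\eqref{eq:paths}, the passages of order $j$ between endpoints of weights $w,w'$ have intensity at most
\begin{equation}\label{eq:passage}
K\rho^jww'.
\end{equation}
For $\ell=2$ this uses that both end edges point to the heavy vertices, so that the intensity is at most $ww'\langle\varphi,T^j\varphi\rangle$, with an extra factor $\vartheta$ if $j=0$.

Define $G$ by $p\rho\,G^{(3-\tau)/2}=\eta_1$. By~\eqref{eq:HL} we have $G\asymp(L/w_-^2)^{1/\ell}\to\infty$, so that $p\rho\to0$, and
\begin{equation}\label{eq:ratio}
\rho\,G^{2-\tau}\asymp\big(w_-^{\tau-1}L^{2-\tau}\big)^{1/\ell}=A^{-(\tau-1)/\ell},
\end{equation}
with implied constants independent of~$A$. We complete the attack as follows. \emph{In every passage of order $j$ with $ww'>L'G^j$, delete the edge at the heavier end.} Since weights are at most $w_+$, only finitely many orders occur and the rule is local.
\smallskip

To bound the cost, let $w^*=w_+\wedge(L'/w_-)$, so that $\log(w^{*2}/L')=\chi\log L+O(1)$. In a heavy pair with $ww'>L'$ both weights are at least $L'/w^*$. For $w\in[L'/w^*,w^*]$ we integrate $w'$ from $L'/w$ to infinity. Heavy weights $w>w^*$ exist only if $w^*=L'/w_-$, and for them we integrate $w'$ from~$w_-$. The density of deleted passages of order zero is thus at most
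\[
\frac{Kc^2}2\iint_{\substack{w,w'\text{ heavy}\\ww'>L'}}(ww')^{1-\tau}\,dw\,dw'\le\frac{Kc^2}{2(\tau-2)}\,L'^{\,2-\tau}\big(\chi\log L+O(1)\big).
\]
In the same way, order $j\ge1$ contributes at most a constant times $(\rho G^{2-\tau})^jL^{2-\tau}\log L$. By~\eqref{eq:ratio}, these terms add up to at most $\eta\Bl$ if $A$ is large. The total cost is at most $((1-\eta)^{2-\tau}+\eta+o(1))\Bl$.
\smallskip

To see that the attack succeeds, let $f(w)=w^{(\tau-1)/2}$. For all $w,t>0$,
\begin{equation}\label{eq:eigen}
\int_0^{t/w}Kww'f(w')\,cw'^{-\tau}\,dw'=\frac{2Kc}{3-\tau}\,t^{(3-\tau)/2}f(w).
\end{equation}
Consider the operator on heavy types that counts retained passages of order $j$ with $ww'\le L'G^j$, summed over~$j$. By~\eqref{eq:HL}, \eqref{eq:passage} and~\eqref{eq:eigen} it maps $f$ to at most
\[
(1-\eta)^{(3-\tau)/2}\sum_{j\ge0}\big(p\rho\,G^{(3-\tau)/2}\big)^jf=\frac{(1-\eta)^{(3-\tau)/2}}{1-\eta_1}\,f,
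\]
and the constant on the right is less than one. On heavy types $f$ is bounded above and away from zero, so concatenations of such passages have finite total weight. The same holds for the initial and final stretches of light vertices, because $p\|T\|<1$. Lemma~\ref{lem:nogiant} applies, and $\eta$ was arbitrary.
\end{proof}

\section{Resilience against arbitrary attacks}\label{s-resil}

\subsection{A criterion for a giant component}

Call a sequence of multigraphs $\hgraph_n$ with at most $n$ vertices \emph{sparse} if it has $o(n)$ cycles of each fixed length and if the following holds: for every $\eta>0$ there is $\zeta>0$ such that, for large~$n$, any $k\le\zeta n$ vertices span at most $(1+\eta)k$ edges. Sparseness passes to subgraphs. For $q\in(0,1)$ and a function $f$ on the vertices, let
\[
Q_q(f)=\sum_{\text{edges }uv}\big(2qf_uf_v-q^2(f_u^2+f_v^2)\big)-\sum_vf_v^2.
\]

\begin{lemma}\label{lem:giant}
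Let $\hgraph_n$ be sparse with degrees at most $\Delta\ge2$. Suppose that $Q_q(f)\ge c_0n$ for some $c_0>0$ and some $f=f_n$ with values in $[0,1]$. Retain vertices with probability $p_1$ and edges with probability~$p_2$, all independently, where $p_1p_2>q$. Then there is $\zeta>0$ such that, with high probability, some component has at least $\zeta n$ vertices.
\end{lemma}

\begin{proof}
We may take $f$ to maximise $Q_q$ among functions with values in $[0,1]$. Since $Q_q(f)\le\Delta\sum_vf_v$, we have $\sum_vf_v\ge c_0n/\Delta$. Where $f_v>0$, the partial derivative in $f_v$ is nonnegative, which reads
\[
f_v\le q\sum_{u\sim v}(f_u-qf_v).
\]
Put $h_{u\to v}=(f_u-qf_v)^+\in[0,1]$. For all $v$ and all neighbours $u'$ of $v$ it follows that
\begin{equation}\label{eq:sub}
f_v\le q\sum_{u\sim v}h_{u\to v},\qquad h_{v\to u'}\le q\sum_{u\sim v,\,u\ne u'}h_{u\to v}.
\end{equation}

Choose $r<1$ with $q':=rp_1p_2>q$, and then $\theta\in(0,1)$ with $1-e^{-q'z/q}\ge z$ on $[0,\theta]$. After the given percolation, thin the edges once more with retention probability~$r$. Suppose that the relevant ball is a tree. Let $s^k_{v\to u'}$ be the probability, given that $v$ is retained, that a retained path of length $k$ starts at $v$ and avoids~$u'$. Then $s^0=1$ and
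\[
s^{k+1}_{v\to u'}\ge1-\exp\Big(-q'\sum_{u\sim v,\,u\ne u'}s^k_{u\to v}\Big).
\]
By~\eqref{eq:sub} and induction, $s^k\ge\theta h$, and a retained path of length $k$ starts at $v$ with probability at least $p_1\theta f_v$. Let $X_k$ be the conditional expectation, given the first percolation, of the number of vertices at which such a path starts. All but $o(n)$ balls are trees, and the variance of $X_k$ is of order at most~$n$. Hence there is $c_1>0$, independent of~$k$, such that $X_k\ge c_1n$ with high probability.

We now bound $X_k$ if the outcome of the first percolation is a forest. Root each tree and let $j<k$. A path of length $k$ from $v$ first ascends and then descends. It can ascend $j$ steps with probability at most~$r^j$. Otherwise some vertex fewer than $j$ steps above $v$ has a retained descending path of length $k-j$. The expected number of vertices with such a descending path is at most $nr^{k-j}$, because every vertex has at most one ancestor at distance $k-j$. Thus $X_k\le n(r^j+\Delta^{j+1}r^{k-j})$ for a forest, and we fix $j,k$ to make this at most $c_1n/2$.

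Choose $\eta$ with $2\eta\Delta^{k+1}<c_1/2$, and take $\zeta$ from the definition of sparseness. Suppose that all components of the first percolation have at most $\zeta n$ vertices. Only $o(n)$ of them contain a cycle, so deleting $\eta n+o(n)$ edges leaves a forest. Each deleted edge changes $X_k$ by at most $2\Delta^{k+1}$. Hence $X_k<c_1n$ for large~$n$, and this event has vanishing probability.
\end{proof}

We shall apply the lemma conditionally on the network and the attack. As $Q_q$ is homogeneous, any nonnegative $f$ that is bounded uniformly in $n$ may be used.

\subsection{The graph of hubs}\label{ss-hubgraph}

Let $[w_1,w_2]$ be a window with $w_1\to\infty$ as $p\downarrow0$. For $\ell=1$, the \emph{hubs} are the vertices with weight in the window, and the \emph{links} are the edges between hubs. For $\ell=2$, put $x_0=w_1^{-1/(2\gamma)}$ and require in addition that hubs have position at most~$x_0$. A \emph{connector} is a vertex with position larger than $x_0$ that sends exactly two edges to hubs, and these two edges form a \emph{link}. Hubs and links make up the \emph{hub graph}. Let $W=\int_{\rm hubs}w\,d\mu=O(w_1^{2-\tau})$. We use the following facts.

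\begin{itemize}
\item[(a)] The weights of hubs have density $(1+o(1))cw^{-\tau}$, uniformly in the window. This follows as~\eqref{eq:density} does, with the condition $V\le w$ replaced by $V\le wx_0^\gamma$ if $\ell=2$. A hub has $M(s)=(1+o(1))dw$.

\item[(b)] Links have density $(1+o(1))KW^2/2$. For $\ell=2$, an outgoing edge from position $x>x_0$ hits a hub with limiting probability $W\varphi/\E N$. For fixed $x$, the vertex is thus a connector with probability $(1+o(1))\vartheta W^2\varphi^2/2$, and we integrate by dominated convergence. Given the hubs and the number of links, the endpoints of links are independent and chosen proportionally to the weights. In the local limit, the links at a hub of weight $w$ hence form a Poisson process with intensity $(1+o(1))Kww'\,cw'^{-\tau}dw'$ on the window.

\item[(c)] With high probability the hub graph is sparse. The expected number of cycles of each length is bounded. The expected number of sets of $k$ hubs spanning $j=\lfloor(1+\eta)k\rfloor+1$ links is at most $(en/k)^k(Ck/n)^j$, with $C$ depending on~$p$. For small $\zeta$, the sum of these terms over $k\le\zeta n$ tends to zero.

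\item[(d)] Distinct links have disjoint interiors. Deleting an edge or a connector therefore destroys at most one link, and a connector costs at least~$2^\alpha$. Percolation on the network induces percolation on the hub graph with $p_1=p$ and $p_2=p^{\ell-1}$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:hub}}

We use the window $[H/A,AH]$ for a large constant~$A$. For a small constant $\eta_0>0$, call a hub \emph{good} if its degree lies between $(1-\eta_0)dw$ and $(1+\eta_0)dw$ and it has at most $2KWw$ links. Since $Ww\asymp H^{3-\tau}\to\infty$, all but a proportion $o(1)$ of the hubs are good. For a set $U$ of hubs let $Y(U)=\frac1n\sum_{v\in U}w_v^2$.

\begin{lemma}\label{lem:window}
For $A,\eta>0$ there is $c_2>0$ such that the following holds for small~$p$. A strategy fails if, with high probability, it leaves a set $U$ of good hubs with $p^\ell KY(U)\ge1+\eta$ and destroys at most $c_2H^{4-2\tau}n$ links within~$U$.
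\end{lemma}

\begin{proof}
For fixed $U$, the sum of $w_uw_v$ over the links within $U$ has conditional mean $(1+o(1))KY(U)^2n/2$, by~(b). It is a sum of order $H^{4-2\tau}n$ independent terms of size $O(H^2)$. The number of hubs is $O(H^{1-\tau})n=o(H^{4-2\tau})n$. By Hoeffding's inequality and a union bound, with high probability the sum differs from its mean by $o(H^{6-2\tau})n$, simultaneously for all~$U$. The destroyed links reduce it by at most $c_2A^2H^{6-2\tau}n$.

Take $f=w$ on the surviving graph on~$U$, and $q=(1+\eta)^{-1/2}p^\ell\asymp H^{\tau-3}$. We have $Y(U)\asymp H^{3-\tau}$, and good hubs have $O(1/q)$ links. Therefore
\[
\tfrac1nQ_q(f)\ge Y(U)\big(qKY(U)-1-O(c_2)-o(1)\big).
\]
As $qKY(U)\ge\sqrt{1+\eta}$, this is bounded away from zero if $c_2$ is small, and Lemma~\ref{lem:giant} applies.
\end{proof}

\begin{proposition}\label{pro:lowhub}
Let $\alpha<3-\tau$ and $\eta>0$. For small~$p$, every strategy with total cost at most $2\Bh$ and vertex cost at most $(1-\eta)\Bh$ fails.
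\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of good hubs with $w>w_*:=(1+\eta_0)H$, and let $\mathcal R$ be the set of deleted good hubs. Deleting a good hub costs at least $((1-\eta_0)dw)^\alpha$. If $\eta_0$ is small and $A$ is large, then~(a) and the definition of $\Bh$ give $\sum_{\mathcal R}w^\alpha\le\sum_{\mathcal T}w^\alpha$ for small~$p$. Hence
\[
\sum_{\mathcal R\setminus\mathcal T}w^2\le w_*^{2-\alpha}\sum_{\mathcal R\setminus\mathcal T}w^\alpha\le w_*^{2-\alpha}\sum_{\mathcal T\setminus\mathcal R}w^\alpha\le\sum_{\mathcal T\setminus\mathcal R}w^2.
\]
So for the set $U$ of surviving good hubs, $Y(U)$ is at least its value for the good hubs with $w\le w_*$. By~\eqref{eq:HL},
\begin{equation}\label{eq:Y}
p^\ell KY(U)\ge(1+\eta_0)^{3-\tau}-A^{\tau-3}-o(1),
\end{equation}
and the limit of the right-hand side exceeds one for large~$A$. By~(d), the attack destroys at most $2\Bh n$ links within~$U$. Since $\alpha<3-\tau$ we have $\Bh=o(H^{4-2\tau})$, and Lemma~\ref{lem:window} applies.
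\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hub}]
Proposition~\ref{pro:degree} gives $b^+\le b_{\rm deg}\le(1+o(1))\Bh$ for all~$\alpha$. For $\alpha<3-\tau$, Proposition~\ref{pro:lowhub} gives $b^-\ge(1-o(1))\Bh$.

Next consider a degree attack with $D\ge(1+\eta_0)^2dH$. It spares the good hubs with $w\le(1+\eta_0)H$, which satisfy~\eqref{eq:Y}. By~(b), the type of a typical connector has a density bounded by a constant times $\varphi^2$, uniformly in~$p$. Its degree is therefore tight, and the attack deletes only a proportion $o(1)$ of the connectors. It fails by Lemma~\ref{lem:window}. The cost formula in Proposition~\ref{pro:degree} now yields $b_{\rm deg}\ge(1-o(1))\Bh$.

Finally let $\alpha=3-\tau$, so that $\Bh\asymp H^{4-2\tau}$. Choose $A$ so large that the set of all good hubs has $p^\ell KY\ge3$. An attack of cost $c_3H^{4-2\tau}n$ reduces $Y$ by $O(c_3)H^{3-\tau}$ and destroys at most $c_3H^{4-2\tau}n$ links between surviving hubs. For small $c_3$ it fails by Lemma~\ref{lem:window}.
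\end{proof}

\subsection{Proof of Theorem~\ref{thm:link} and Corollary~\ref{cor:shape}}

\begin{proposition}\label{pro:lowlink}
Let $\alpha>3-\tau$ and $\eta\in(0,1)$. For small~$p$, a strategy fails if, with high probability,
\[
|\mathcal E|+2^{-\alpha}\cdot(\text{vertex cost})\le(1-\eta)\Bl\,n.
\]
\end{proposition}

\begin{proof}
Fix $\chi'$ with $(1-\eta/2)\chi<\chi'<\chi$, and use the window given by $w_1=L^{(1-\chi')/2}$ and $w_2=L^{(1+\chi')/2}$. The two terms in the definition of $\chi$ ensure that
\begin{equation}\label{eq:range}
L^{2-\tau}w_1^{\tau-1}\to\infty,\qquad L^{2-\tau}w_2^{\tau-1-\alpha}\to0.
\end{equation}
Let $f=w^{(\tau-1)/2}$. By~(a), $\frac1n\sum_vf_v^2$ converges to $F=(1+o(1))c\chi'\log L$. Give a link $uv$ the \emph{value} $(f_uf_v)\wedge\Theta$, where $\Theta=L^{(\tau-1)/2}$, and let $S_v$ be the total value of the links at~$v$. Put
\[
\lambda=p^{-\ell}=\frac{2Kc}{3-\tau}L^{(3-\tau)/2},\qquad\lambda'=\frac{Kc}{\tau-2}L^{(3-\tau)/2}.
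\]
Splitting the integral at $w'=L/w$ and using~\eqref{eq:eigen} for the first part, we find
\[
\int_0^\infty Kww'\big((f(w)f(w'))\wedge\Theta\big)\,cw'^{-\tau}\,dw'=(\lambda+\lambda')f(w)^2.
\]
The integrand has polynomially decaying tails on both sides of $L/w$, and the window is invariant under $w\mapsto L/w$. By~(b), in the local limit $\E S_v\asymp\lambda f_v^2$ for all hubs, and $\E S_v\le(1+o(1))(\lambda+\lambda')f_v^2$. This bound is asymptotically attained when $\log w$ is far from both ends of $[\log w_1,\log w_2]$. The measure $f^2cw^{-\tau}dw$ is uniform in $\log w$, so the total value of all links, divided by~$n$, converges to
\begin{equation}\label{eq:value}
(1+o(1))(\lambda+\lambda')F/2.
\end{equation}

Call a hub \emph{good} if $S_v\le2(\lambda+\lambda')f_v^2$, its degree is at least $dw/2$, and it has at most $2KWw$ links. Since ${\rm Var}(S_v)\le\Theta\,\E S_v$ and $\lambda f_v^2/\Theta\asymp L^{2-\tau}w^{\tau-1}$, the first part of~\eqref{eq:range} shows that $S_v$ is concentrated. The other two conditions concern Poisson variables with diverging means. Hence a hub is good with probability $1-o(1)$, uniformly in its weight. By the Cauchy-Schwarz inequality, $\E[S_v;v\text{ not good}]=o(\E S_v)$. We discard the hubs that are not good, and~\eqref{eq:value} remains valid.

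Now consider the effect of the attack. By~(d), deleting an edge reduces the total value by at most~$\Theta$, and deleting a connector reduces it by at most $2^{-\alpha}\Theta$ per unit of cost. Deleting a good hub reduces it, per unit of cost, by
\[
O(\lambda f_v^2w^{-\alpha})=\Theta\cdot O(L^{2-\tau}w_2^{\tau-1-\alpha})=o(\Theta),
\]
by the second part of~\eqref{eq:range}. The attack therefore removes a value of at most $(1-\eta)\Theta\Bl n$. The definition of $\Bl$ gives $\Theta\Bl=(1+o(1))(\chi/\chi')\lambda'F/2$. For small $p$, the surviving links hence satisfy
\[
\frac2n\sum_{uv}f_uf_v\ge\Big(\lambda+\frac\eta3\lambda'\Big)F.
\]
As $\lambda'/\lambda$ is constant, we can choose $q$ smaller than $1/\lambda=p^\ell$ by a constant factor such that $q(\lambda+\eta\lambda'/3)$ is a constant larger than one. Finally, $q^2$ times the number of links at a good hub is
\[
O(L^{\tau-3}w_2w_1^{2-\tau})=O(L^{\tau-2}w_1^{1-\tau})=o(1),
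\]
again by~\eqref{eq:range}. Thus $Q_q(f)$ is at least a positive constant times $Fn$ on the surviving hub graph, and Lemma~\ref{lem:giant} completes the proof.
\end{proof}

Theorem~\ref{thm:link} follows from Propositions~\ref{pro:cut} and~\ref{pro:lowlink}.

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
If $\alpha<3-\tau$, the vertex cost is at most $(1+\eta'-\eta)b^+$, and Proposition~\ref{pro:lowhub} applies for small $\eta'$. If $\alpha>3-\tau$, the quantity in Proposition~\ref{pro:lowlink} is at most $(1+\eta'-\eta(1-2^{-\alpha}))b^+n$, and that proposition applies for small~$\eta'$.
\end{proof}

\section{The boundary case}\label{s-three}

Now $\gamma=\frac12$, so that $\kappa(s,s')=V(xx')^{-1/2}$ for $x<x'$. Paths of length two no longer dominate, and we use longer links. Given $\Lambda>0$, call a vertex \emph{light} if $x\ge e^{-\Lambda}$. A \emph{$k$-passage} is a path with $k\ge1$ light interior vertices whose endpoints are not light.

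\subsection{Counting passages}

Write $m_i=\E V^i$. In~\eqref{eq:paths}, each interior vertex of a passage is integrated against $dx/x$, which has total mass $\Lambda$ on the light positions. It also carries a factor $\vartheta$, $m_1$ or $m_2$, according to whether none, one or both of its edges on the path are incoming. The $k$-passages between endpoints of weights $w,w'$ thus have intensity
\begin{equation}\label{eq:kpass}
ww'\Lambda^k\pi_k,
\end{equation}
where $\pi_k$ is the average product of these factors over all orderings of the $k$ interior vertices by age.

\begin{lemma}\label{lem:pi}
We have $\limsup_k\pi_k^{1/k}=1/I$. Moreover, for every $\eta>0$ and all large~$t$, there is $k\in[t,3t]$ with $\pi_k\ge((1+\eta)I)^{-k}$.
\end{lemma}

\begin{proof}
Splitting the passage at its oldest interior vertex gives $\pi_1=\vartheta$ and, for $k\ge2$,
\[
k\pi_k=2m_1\pi_{k-1}+m_2\sum_{\substack{i+j=k-1\\i,j\ge1}}\pi_i\pi_j.
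\]
So $\Pi(z)=\sum_{k\ge1}\pi_kz^k$ solves $\Pi'=\vartheta+2m_1\Pi+m_2\Pi^2$ with $\Pi(0)=0$. The solution is analytic on $[0,I)$ and explodes at~$I$. By Pringsheim's theorem its radius of convergence is~$I$.

The recursion also gives $(2k+1)\pi_{2k+1}\ge m_2\pi_k^2$. Hence $\log(m_2\pi_k)/(k+1)$ decreases by at most $\log(2k+1)/(2k+2)$ when $k$ is replaced by $2k+1$. Start from a large $k$ that nearly attains the limit superior and iterate. The total loss is small, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

\begin{proof}[Proof of the upper bound on $b^+$]
Let $\Lambda=(1-\eta)I/p$. By Lemma~\ref{lem:pi}, $(p\Lambda)^k\pi_k\le C(1-\eta/2)^k$ for a constant~$C$. Delete all edges at vertices with $x<e^{-2\Lambda}$, and all outgoing edges of vertices that are not light. This costs $O(e^{-\Lambda})$. Then delete an end edge of every $k$-passage with $k\le k_0:=\lceil(\log\Lambda)^2\rceil$. The integral of $w$ over the types that are not light is $2m_1e^{-\Lambda/2}$. By~\eqref{eq:kpass}, this step costs
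\[
O(e^{-\Lambda})\sum_{k\le k_0}\Lambda^k\pi_k=e^{-\Lambda+o(\Lambda)}.
\]
The retained $k$-passages with $k>k_0$ define a rank one operator on the types with $e^{-2\Lambda}\le x<e^{-\Lambda}$. The integral of $w^2$ over these types is $m_2\Lambda$, so its norm is at most
\[
m_2\Lambda\,p\sum_{k>k_0}C(1-\eta/2)^k=o(1).
\]
An initial or final stretch of $k$ light vertices differs from a passage only in the factors belonging to its first and last vertex. Its intensity is at most $\Lambda^k\pi_k$, times a constant depending on $p$ and the root, times the weight of any adjoining vertex that is not light. Such stretches thus have finite total weight after percolation, and the attack succeeds by Lemma~\ref{lem:nogiant}. It deletes only edges, so $\liminf p\log(1/b^+)\ge(1-\eta)I$ for every~$\alpha$.
\end{proof}

\begin{proof}[Proof of the lower bound on $b^-$]
Let $\Lambda=(1+\eta)I/p$ and $h=e^{-(1+\eta)\Lambda}$. We use only vertices with $V\in[1/A,A]$. This replaces $\vartheta,m_1,m_2$ by truncated versions, which changes $I$ arbitrarily little if $A$ is large. Lemma~\ref{lem:pi} therefore provides $k\asymp(\log\Lambda)^2$ with
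\begin{equation}\label{eq:grow}
(p\Lambda)^k\pi_k\ge(1+\eta/2)^k.
\end{equation}
Now call the vertices with $x\in[h/2,h]$ \emph{hubs} and the $k$-passages between them \emph{links}. Hubs have density of order~$h$. By~\eqref{eq:kpass}, links have density of order $h\Lambda^k\pi_k$.

Consider a typical link in the local limit. If it shares an interior vertex with another link, then a path of length at most $k$ branches off at one of its interior vertices and runs through light vertices to a hub. We have $\kappa\le A(xx')^{-1/2}$, and conditioning on the link does not raise the expected number of further outgoing edges at any vertex above $\E N$. The expected number of such paths is therefore
\[
O\big(k^2(A\Lambda)^ke^{\Lambda/2}h^{1/2}\big)=e^{-\eta\Lambda/2+o(\Lambda)}.
\]
Likewise, the expected number of other links at either endpoint is $e^{o(\Lambda)}$. We discard all links that share an interior vertex with another link, and all hubs with more than $e^{\eta\Lambda/2}$ links. This removes a proportion $o(1)$ of the links.

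The hub graph that remains has bounded degrees and internally disjoint links. It is sparse with high probability. Indeed, among the vertices with $x\ge h/2$ and $V\le A$, any $j$ prescribed edges are present with conditional probability at most $(C/n)^j$, where $C$ depends on~$p$. These vertices thus induce a sparse graph, by the union bound in Section~\ref{ss-hubgraph}\,(c). Replacing disjoint paths of fixed length by edges preserves sparseness.

Every deletion costs at least one and destroys at most $e^{\eta\Lambda/2}$ links. An attack of cost $he^{-\eta\Lambda}n$ therefore destroys a proportion $o(1)$ of the links. Percolation retains hubs with probability $p$ and links with probability~$p^k$. Take $q=p^{k+1}/2$ and $f\equiv1$ on the surviving hub graph. Then $Q_q(f)$ is at least $q$ times the number of links, minus the number of hubs. By~\eqref{eq:grow}, the ratio of these two terms is at least a constant times $p(1+\eta/2)^k$, which tends to infinity. The attack fails by Lemma~\ref{lem:giant}. Hence $\limsup p\log(1/b^-)\le(1+2\eta)(1+\eta)I$, and letting $\eta\downarrow0$ in both bounds proves the theorem.
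\end{proof}

\end{document}
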